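\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{{\bf R}}
\newcommand{\T}{{\bf T}}
\newcommand{\bmo}{{\rm bmo}}
\newcommand{\pf}{\noindent{\bf Proof.}\ \ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Long-time stability and vortex patches for a two-dimensional system of non-viscous and heat-conductive ideal gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We study the heat-conductive ideal gas without viscosity in two space dimensions. The vorticity is then undamped, the Kawashima--Shizuta condition fails, and the usual energy method controls a perturbation of size $\epsilon$ only up to times of order $\epsilon^{-1}$. We prove {\it a priori} estimates in which the vorticity enters only through Lebesgue norms, as in Yudovich's theory of incompressible fluids. They have three consequences. A smooth $\epsilon$-perturbation of a constant state stays smooth up to time $c\epsilon^{-4}$, and it can break down only if its vorticity grows to a size independent of $\epsilon$. Weak planar viscous shock waves are stable under two-dimensional $\epsilon$-perturbations up to time $c\epsilon^{-2}$. Finally, suitably prepared data with an arbitrary small bounded vorticity, a vortex patch for instance, generate a unique solution. For the barotropic Euler equations the last result holds locally in time with no smallness of the vorticity.

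\section{Introduction}

In Eulerian coordinates, a heat-conductive ideal gas without viscosity obeys
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\rho_t+\dv(\rho u)=0,\\[1mm]
(\rho u)_t+\dv(\rho u\otimes u)+\nabla p=0,\\[1mm]
(\rho E)_t+\dv((\rho E+p)u)=\kappa\Delta\theta .
\end{array}
\right.
\end{equation}
Here $\rho>0$ is the density, $u$ the velocity, $\theta>0$ the temperature, and
\[
p=R\rho\theta,\qquad E=\frac{R}{\gamma-1}\theta+\frac{|u|^2}{2},
\]
with constants $R,\kappa>0$ and $\gamma>1$. The basic question about (\ref{sys}) is whether heat conduction alone keeps small solutions smooth and makes the elementary waves stable.

In one space dimension the answer is yes. The system satisfies the Kawashima--Shizuta condition \cite{Ka,SK}, so the dissipation of the temperature is passed on to the density and the velocity. Fan and Matsumura \cite{FM} used this to prove the stability of two weak viscous shock waves. Contact and rarefaction waves were treated in \cite{FGT}, and generic Riemann solutions in \cite{GLWX}. For a gas with viscosity, weak planar shock waves are also known to be stable in several dimensions \cite{WW,HX}.

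Without viscosity, the passage to two dimensions meets a new obstacle. Heat conduction does not damp the vorticity $\omega=\curl u$. A perturbation of size $\epsilon$ contains an incompressible Euler flow which turns over in time $\epsilon^{-1}$, and for such flows the general bound on $\nabla\omega$ is double exponential in $\epsilon t$. On the other hand, heat conduction prevents the breaking of sound waves only while they are small in a norm that controls their gradients. Sobolev norms measure sound and vorticity together, so the energy method stops near $t=\epsilon^{-1}$.

The same obstacle is familiar for the compressible Euler equations. Alinhac \cite{Al} found the life span $\epsilon^{-2}$ for rotationally symmetric flows. For general vorticity of size $\epsilon$, comparison with the incompressible flow improves $\epsilon^{-1}$ only by a slowly diverging factor \cite{Si,DH}. What is missing is a compressible counterpart of Yudovich's theorem \cite{Yu}, that is, an estimate which needs only a bound on $\omega$. The low-regularity theories known to us \cite{DLMS,Wa,Zh} all require some differentiability of the vorticity.

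We prove such an estimate. It extends the life span near a constant state from $\epsilon^{-1}$ to $\epsilon^{-4}$, and shows that growth of the vorticity is the only obstruction to global existence (Theorem \ref{T1}). It gives the stability of planar viscous shock waves of (\ref{sys}) up to time $\epsilon^{-2}$ (Theorem \ref{T2}). It also gives existence and uniqueness of compressible vortex patches, both for (\ref{sys}) and for the barotropic Euler equations (Theorem \ref{T3}). To our knowledge, none of these results was known. We do not prove global existence for general two-dimensional data, and we do not claim that the exponents are optimal.

The proof has two main ideas. First, we differentiate the equations only along the particle paths, so that the vorticity is never differentiated in space. This is suggested by the smoothness of trajectories in incompressible flow \cite{Ch}. The resulting energy identity contains terms $\int\nabla u\,|W|^2dx$, where $W\in L^2$ is a sound wave and $\nabla u$ is only in BMO. For general hyperbolic equations such coefficients cause a loss of derivatives that increases with time \cite{CL}.

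Second, this loss does not occur here, because sound crosses the vorticity instead of moving with it. Up to bounded errors, the wave vector along a ray changes by Lorentz boosts generated by the increments of $u$. We compose these boosts scale by scale and obtain a weight that cancels the unbounded terms. The construction is modelled on Tao's renormalization of wave maps \cite{Ta}.

The other tools are borrowed. The recovery of dissipation follows \cite{Ka} and \cite[Lemma 4.4]{FM}. The lowest-order estimate near a shock is the $a$-contraction method \cite{KV,KVW}, which has been applied to (\ref{sys}) and to general systems in one dimension \cite{GLWX,KMV}. The preparation of rough data is a form of Kreiss's bounded derivative principle \cite{Kr}.

Section 2 describes the shock profiles and states the theorems. Section 3 derives them from local existence and three {\it a priori} estimates. These are proved in Section 4 for a constant state and in Section 5 for a shock wave.

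\medskip
\noindent{\bf Notations:}
The domain is $\R^2$ or $\R\times\T$, where $\T=\R/{\bf Z}$. The letters $c,C$ stand for positive constants depending only on the gas, and $f\lesssim g$ means $f\le Cg$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2$, and set
\[
\mathcal X=H^1\cap W^{1,8},\qquad H^\infty=\textstyle\bigcap_sH^s .
\]
In an identity between functions, $O(m)$ denotes a function whose $L^2$ norm is at most $Cm$, and $O_p(m)$ one whose $L^2\cap L^p$ norm is at most $Cm$. The local BMO space is $\bmo$. The inhomogeneous Littlewood--Paley projections are $\Delta_j$, $j\ge0$, and $S_j=\sum_{i\le j}\Delta_i$. Components of velocities carry upper indices.

\section{Viscous shock waves, bounded vorticity and main theorems}

We choose units in which $R=1$ and the reference state is $\rho=\theta=1$. Put $c_v=1/(\gamma-1)$, $r=\log\rho$ and $D=\partial_t+u\cdot\nabla$. Then (\ref{sys}) becomes
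\begin{equation}\label{EF}
Dr+\dv u=0,\qquad Du+a^2\nabla r+\nabla\theta=0,\qquad
c_vD\theta-\theta Dr=\kappa\rho^{-1}\Delta\theta,
\end{equation}
with $a=\sqrt\theta$. The vorticity satisfies
\begin{equation}\label{vort}
D(\omega/\rho)=-\rho^{-1}\nabla\theta\times\nabla r .
\end{equation}
The barotropic Euler equations, with a smooth pressure normalized by $p'(1)=1$, are the first two equations of (\ref{EF}) with $\theta\equiv1$ and $a^2=p'(\rho)$. We call this the {\it Euler case}. In both cases we write $U=(r,u,\theta-1)$.

A standing viscous shock wave $\bar U(x_1)$ has velocity $(\bar u,0)$, upstream state $(\rho,\theta)=(1,1)$ and upstream speed $u_->\sqrt\gamma$. Integrating (\ref{sys}) once gives
\[
\bar\rho\bar u=u_-,\qquad \bar\theta=\bar u(u_-+u_-^{-1}-\bar u),\qquad
\kappa\bar\theta'=u_-(c_v+\tfrac12)(u_--\bar u)(\bar u-u_+),
\]
where $u_+=((\gamma-1)u_-+2\gamma/u_-)/(\gamma+1)$. Let $\delta=u_--u_+$ be the strength. Since $d\bar\theta/d\bar u=-(\gamma-1)/\sqrt\gamma+O(\delta)$, these relations form a scalar equation for $\bar u$, and we read off the following facts.

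\begin{Proposition}\label{prof}
For small $\delta>0$ there is a smooth profile, unique up to translation. With $\nu=\kappa(\gamma-1)^2/\gamma$ and ${\bf e}=(-1/\sqrt\gamma,\,1,\,0,\,-(\gamma-1)/\sqrt\gamma)$, it satisfies pointwise
\[
-\bar u'=\frac{\gamma+1}{2\nu}(1+O(\delta))(u_--\bar u)(\bar u-u_+),
\]
\[
\bar U'=\bar u'({\bf e}+O(\delta)),\qquad |\bar U^{(k)}|\le C_k\delta^{k-1}|\bar u'|\quad(k\ge1).
\]
\end{Proposition}

For a smooth solution put $U_k=(r_k,u_k,\theta_k)=D^kU$, and
\begin{align*}
H&=\|U_3\|,\\
N&=\|(\nabla r,\nabla\theta,U_1)\|_{\mathcal X}+\|U_2\|_{H^1}+\|\nabla\theta_2\|_{L^4}+H,\\
I&=\|U\|+\|\omega\|_{L^2\cap L^\infty}+N .
\end{align*}
At $t=0$ the $U_k$ are computed from the data by (\ref{EF}). In particular $I(0)\lesssim\|U(0)\|_{H^6}$ for data small in $H^6$. Proposition \ref{prep} below shows that a bound on $I$ imposes no regularity on $\omega$.

\begin{Theorem}\label{T1}
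There are positive constants $\epsilon_0,\eta_0,c_0,C$ with the following property. Let $U(0)\in H^\infty$ on $\R^2$ or $\R\times\T$, with $I(0)\le\epsilon\le\epsilon_0$. Let $T^*$ be the life span of the $H^\infty$ solution of {\rm(\ref{EF})}. Then:

\smallskip\noindent
{\rm(i)} $T^*>c_0\epsilon^{-4}$, and $I(t)\le C\epsilon$ for $0\le t\le c_0\epsilon^{-4}$;

\smallskip\noindent
{\rm(ii)} if $T^*<\infty$, then $\sup_{t<T^*}\|\omega(t)\|_{L^2\cap L^\infty}>\eta_0$.
\end{Theorem}

The right side of (\ref{vort}) vanishes for rotationally symmetric flows. By (ii), all small flows of this kind are global, including those with swirl. Even these need not decay, since $u=V(|x|)x^\perp/|x|$, $\theta=1$, $\partial_{|x|}r=V^2/|x|$ is a steady solution.

\begin{Theorem}\label{T2}
There is $\delta_0>0$ such that for each $0<\delta\le\delta_0$ there are $\epsilon_\delta,c_\delta>0$ with the following property. Suppose that
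\[
U(0)-\bar U\in H^\infty(\R\times\T),\qquad \|U(0)-\bar U\|_{H^6}\le\epsilon\le\epsilon_\delta .
\]
Then the solution of {\rm(\ref{EF})} is smooth for $0\le t\le c_\delta\epsilon^{-2}$. On this interval there is a shift $\beta(t)$, with $\beta(0)=0$, such that
\[
\|U(t)-\bar U(x_1-\beta(t))\|_{H^1\cap L^\infty}+\|\omega(t)\|_{L^\infty}+|\dot\beta(t)|\le C\epsilon .
\]
\end{Theorem}

We call $U\in C([0,T];L^2)$ a {\it Yudovich solution} if $\inf\theta>0$,
\[
U,\ \nabla r,\ \nabla\theta,\ \Delta\theta,\ \dv u,\ \curl u\ \in L^\infty(0,T;L^2\cap L^\infty),
\]
and the equations hold almost everywhere.

\begin{Theorem}\label{T3}
A Yudovich solution is uniquely determined by its initial data, for {\rm(\ref{EF})} and in the Euler case. Moreover, let $v\in H^1(\R^2)$ satisfy $\dv v=0$ and $\curl v\in L^\infty$.

\smallskip\noindent
{\rm(i)} If $\epsilon=\|v\|+\|\curl v\|_{L^2\cap L^\infty}$ is small, then {\rm(\ref{EF})} has a Yudovich solution on $[0,c\epsilon^{-4}]$ with
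\[
\omega(0)=\curl v,\qquad \|U(0)-(0,v,0)\|_{H^2\cap W^{2,8}}\le C\epsilon^2 .
\]

\noindent
{\rm(ii)} In the Euler case, for $v$ of any size and any $\sigma>0$, there are $T>0$ and a Yudovich solution on $[0,T]$ with
\[
\omega(0)=\curl v,\qquad \|(r,u-v)|_{t=0}\|_{L^2\cap L^\infty}\le\sigma .
\]
\end{Theorem}

The initial vorticity in Theorem \ref{T3} is prescribed freely. The initial density, temperature and $\dv u$ are adapted to it, so that no singular sound wave is emitted at $t=0$.

\section{Reformulation of the problem and local existence}

Let $A=(\partial_iu^j)_{ij}$, $A_k=\nabla u_k$ and $d=\dv u=-r_1$. For a scalar $f$ with $f_k=D^kf$,
\begin{equation}\label{Dgrad}
\begin{split}
D\nabla f&=\nabla f_1-A\nabla f,\\
D^2\nabla f&=\nabla f_2-2A\nabla f_1+(2A^2-A_1)\nabla f,\\
D^3\nabla f&=\nabla f_3-3A\nabla f_2+(6A^2-3A_1)\nabla f_1\\
&\quad+(3AA_1+3A_1A-6A^3-A_2)\nabla f .
\end{split}
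\end{equation}
The heat equation keeps its divergence form under $D$. If $h_k=D^k(c_v\theta_1-\theta r_1)$, then
\begin{equation}\label{heat}
\rho h_k=\kappa\dv q_k,\qquad q_0=\nabla\theta,\qquad q_{k+1}=Dq_k-A^Tq_k+dq_k .
\end{equation}
Applying $D^k$ to (\ref{EF}) for $k=0,1,2$, we get
\begin{equation}\label{jet}
\left\{
\begin{array}{l}
r_{k+1}+\dv u_k=f_k,\\[1mm]
u_{k+1}+\nabla r_k+\nabla\theta_k=g_k=(1-a^2)\nabla r_k+\tilde g_k,\\[1mm]
c_v\theta_{k+1}-r_{k+1}-\kappa\Delta\theta_k=j_k+\dv l_k,
\end{array}
\right.
\end{equation}
where $l_k=\kappa(q_k-\nabla\theta_k)$ and $j_k=c_v\theta_{k+1}-r_{k+1}-\rho h_k$. The remainders are at least quadratic. By (\ref{Dgrad}), $f_0,\tilde g_0,l_0$ vanish and
\begin{equation}\label{rem}
\begin{split}
&f_1=\tr A^2,\qquad f_2=3\tr(AA_1)-2\tr A^3,\\
&\tilde g_1=A(a^2\nabla r+\nabla\theta)-(Da^2)\nabla r,\qquad |l_1|\lesssim|A||\nabla\theta|,\\
&|\tilde g_2|+|l_2|\lesssim(|A|+|U_1|)|\nabla(r_1,\theta_1)|\\
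&\hspace{22mm}+(|A_1|+|A|^2+|U_1|^2+|U_2|)|\nabla(r,\theta)|,\\
&|j_k|\lesssim|(r,\theta-1)||U_{k+1}|+\textstyle\sum_{i=1}^k|U_i||U_{k+1-i}| .
\end{split}
\end{equation}
No derivative of $A$ occurs in $\curl g_1$, because $\curl(Ay)=\sum_j\nabla y^j\times\nabla u^j$. Thus
\begin{equation}\label{curlg}
|\curl g_1|\lesssim|\nabla(r,\theta)||\nabla U_1|+|A||\nabla^2(r,\theta)|+(|A|+|U_1|)|\nabla(r,\theta)|^2 .
\end{equation}
In the Euler case, here and below, the heat equation and all terms containing $\theta-1$ or its derivatives are omitted.

\begin{Proposition}[Local existence]\label{loc}
Let $\bar U$ be zero or a shock profile. Data in $\bar U+H^\infty$ with $\inf\theta>0$ generate a unique solution in $\bar U+C([0,T^*);H^\infty)$. Suppose that $U-\bar U$ stays bounded in $H^1$ on $[0,T^*)$, and that $U,\theta^{-1},\nabla r,\nabla\theta,\Delta\theta,d,\omega$ stay bounded in $L^\infty$. Then $T^*=\infty$.
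\end{Proposition}

\pf Local existence is standard for symmetric hyperbolic--parabolic systems \cite{Ka}. Let $(\phi,\psi,\zeta)=U-\bar U$ and, for $s\ge3$,
\[
y_s=\sum_{|\alpha|\le s}\int\big(a^2|\partial^\alpha\phi|^2+|\partial^\alpha\psi|^2+c_v\theta^{-1}|\partial^\alpha\zeta|^2\big)dx .
\]
We apply the Moser commutator estimates. The only commutator of order $s+1$ comes from $\rho^{-1}\Delta\theta$, and the heat dissipation absorbs it. Under the stated bounds this gives $y_s'\le C_s(1+\|A\|_{L^\infty})y_s$. The logarithmic inequality of \cite{BKM} gives $\|A\|_{L^\infty}\le C\log(2+y_3)$. So every $y_s$ is bounded on bounded time intervals.
\qed

Near a shock wave we define $I$ in the same way as before, with $U_k$ replaced by $U_k-\bar U_k$. Here $\bar U_k=(\bar u\partial_1)^k\bar U$ is evaluated at $x_1-\beta(t)$, and $\beta$ is given by (\ref{shift}).

\begin{Proposition}[{\it A priori} estimates]\label{apr}
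There are $\eta_1,\delta_1>0$ and $C_0\ge1$ such that the following hold on $[0,T]$ for the solutions of Proposition \ref{loc}.

\smallskip\noindent
{\rm(a)} If $\bar U=0$, $I(0)\le\epsilon$ and $I\le\eta\le\eta_1$, then
\[
\|U\|+N\le C_0(\epsilon+\eta^2),\qquad
\|\omega\|_{L^2\cap L^\infty}\le C_0(\epsilon+\epsilon^2/\eta+\eta^3+\eta^5t).
\]

\noindent
{\rm(b)} In the Euler case let $J=\|r\|+\|\omega\|_{L^4\cap L^\infty}+N$. If $J\le\eta\le\eta_1$ and $T\le1$, then $J\le C_0(J(0)+\eta^2)$.

\smallskip\noindent
{\rm(c)} If $\bar U$ is a shock profile, $I(0)\le\epsilon$ and $I\le\eta\le\delta\le\delta_1$, then $|\dot\beta|\le C_0\eta$ and
\[
I\le C_0(1+\eta\sqrt t)\big(\epsilon+\eta^2\sqrt{1+t/\delta}\,\big)+C_0\delta\eta .
\]
\end{Proposition}

\noindent{\bf Proof of Theorems \ref{T1} and \ref{T2}.}\ \
A small bound on $I$ implies the bounds required in Proposition \ref{loc}. Take $\eta=16C_0\epsilon$ with $\epsilon$ small. Then (a) improves $I\le\eta$ to $I\le\eta/2$ as long as $C_0\eta^4t\le1/8$. By continuity this proves Theorem \ref{T1}(i).

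For (ii), fix $\eta\le\eta_1$ with $C_0\eta\le1/8$. Take $\eta_0=\eta/2$ and $\epsilon\le\eta/(8C_0)$. While $\|\omega\|_{L^2\cap L^\infty}\le\eta_0$, the first estimate in (a) improves $I\le\eta$ to $I\le3\eta/4$, with no restriction on $t$.

For Theorem \ref{T2}, we may multiply $\epsilon$ by a constant and assume $I(0)\le\epsilon$. Take $\delta_0=\min\{\delta_1,1/(8C_0)\}$ and $\eta=16C_0\epsilon$. For small $\epsilon$, (c) gives $I\le\eta/2$ as long as $t\le\delta/(32C_0\eta)^2$.
\qed

For Theorem \ref{T3} we need data with small $N$ and a given rough vorticity.

\begin{Proposition}[Prepared data]\label{prep}
Let $v\in H^1(\R^2)$ be divergence free, with $\lambda=\|\nabla v\|_{L^4\cap L^{16}}$ small. There is $Z(v)\in H^2\cap W^{2,8}$, of norm at most $C\lambda^2$, whose velocity component is a gradient and which depends continuously on $\nabla v\in L^4\cap L^{16}$. If $v\in H^\infty$, then $U(0)=(0,v,0)+Z(v)$ belongs to $H^\infty$ and has $N(0)\le C\lambda^2$.
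\end{Proposition}

\pf Let ${\bf P}$ and ${\bf Q}$ be the projections onto solenoidal and gradient fields. We treat the $U_k$ as independent unknowns with ${\bf P}u_0=v$. Let $Z_k$ be $U_k$ with $u_k$ replaced by ${\bf Q}u_k$. Then (\ref{jet}) reads
\begin{equation}\label{Zk}
Z_{k+1}=\mathcal LZ_k+F_k,\qquad {\bf P}u_{k+1}={\bf P}g_k\qquad(k=0,1,2),
\end{equation}
where
\begin{align*}
\mathcal L(r,w,\vartheta)&=\big(-\dv w,\ -\nabla r-\nabla\vartheta,\ (\kappa\Delta\vartheta-\dv w)/c_v\big),\\
F_k&=\big(f_k,\ {\bf Q}g_k,\ (f_k+j_k+\dv l_k)/c_v\big).
\end{align*}
We close the system by $Z_3=Z_0-3Z_1+3Z_2$. Put $B_1=Z_0-Z_1$, $B_2=Z_0-2Z_1+Z_2$ and $\mathcal R=(1-\mathcal L)^{-1}$. The equations for the $Z_k$ are then equivalent to
\begin{equation}\label{fix}
B_2=\mathcal R(F_0-2F_1+F_2),\quad B_1=\mathcal R(B_2+F_0-F_1),\quad Z_0=\mathcal R(B_1+F_0).
\end{equation}
With $K=(c_v-\kappa\Delta)^{-1}$, the function $(r,w,\vartheta)=\mathcal R(f,g,j)$ is given by
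\[
w=(1-\Delta-K\Delta)^{-1}(g-\nabla f-c_v\nabla Kj),\quad r=f-\dv w,\quad \vartheta=K(c_vj-\dv w).
\]
So all entries of $\mathcal R$ have order at most $-1$, and those acting on $j$ have order at most $-2$. The Euler case is obtained by setting $K=0$.

We look for
\[
Z_0\in H^2\cap W^{2,8},\qquad U_1\in\mathcal X,\qquad U_2\in H^1\cap W^{1,4}.
\]
The remainders depend on $v$ only through $A\in L^4\cap L^{16}$. By (\ref{rem}), (\ref{curlg}) and H\"older's inequality, they are smooth functions of the unknowns and of $\nabla v$, they vanish to second order at zero, and they take values as follows:
\[
g_0,j_0\in\mathcal X,\qquad f_1,g_1,j_1,l_1\in L^2\cap L^8,\qquad f_2,g_2,j_2,l_2,\curl g_1\in L^2\cap L^4 .
\]
The formulas (\ref{fix}), used in order, return $B_2\in H^1\cap W^{1,4}$, $B_1\in\mathcal X$ and $Z_0\in H^2\cap W^{2,8}$. Also ${\bf P}g_0\in\mathcal X$ and ${\bf P}g_1\in H^1\cap W^{1,4}$. The implicit function theorem gives a unique small fixed point. It has norm at most $C\lambda^2$ and depends smoothly on $\nabla v$. We set $Z(v)=Z_0$ and ${\bf P}u_3={\bf P}g_2$.

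The construction commutes with translations. If $v\in H^\infty$, the translates of the fixed point therefore depend smoothly on the translation, so the fixed point lies in $H^\infty$. Since (\ref{jet}) determines $U_{k+1}$ from $U_0,\dots,U_k$, the $U_k$ are the material derivatives of the solution at $t=0$. Hence $N(0)\le C\lambda^2$.
\qed

\noindent{\bf Proof of Theorem \ref{T3}.}\ \
For (i), mollify $v$ and apply Proposition \ref{prep} and Theorem \ref{T1}. We obtain smooth solutions on $[0,c\epsilon^{-4}]$ with $I\le C\epsilon$, whose data converge to $(0,v,0)+Z(v)$. They are bounded in $L^\infty(0,T;\mathcal X)$, and their time derivatives are bounded in $L^\infty(0,T;L^2)$. A subsequence converges locally uniformly, and the derivatives appearing in (\ref{EF}) converge weakly. The equations are linear in these derivatives, so the limit is a Yudovich solution.

For (ii), replace $v$ by $v(x/\ell)$ with $\ell$ large. Then $\|\nabla v\|_{L^4\cap L^{16}}$ and $\|\curl v\|_{L^4\cap L^\infty}$ are as small as we wish. Propositions \ref{loc}, \ref{apr}(b) and \ref{prep} give smooth approximate solutions on $[0,1]$ with small $J$. The norms $\|u\|$ and $\|\omega\|$ are not small, but they are bounded by the conservation of energy and by (\ref{vort}). We pass to the limit as before. Then we return to $v$ through the symmetry $U\mapsto U(\ell t,\ell x)$, which does not increase the $L^2\cap L^\infty$ norm of $Z$.

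For uniqueness we follow \cite{Yu}. Let $(\phi,\psi,\zeta)=U-\tilde U$ be the difference of two Yudovich solutions with the same data. With $D$ taken along $u$,
\begin{align*}
D\phi+\dv\psi&=-\psi\cdot\nabla\tilde r,\\
D\psi+a^2\nabla\phi+\nabla\zeta&=-\psi\cdot\nabla\tilde u-(a^2-\tilde a^2)\nabla\tilde r,\\
c_vD\zeta+\theta\dv\psi-\kappa\rho^{-1}\Delta\zeta&=-c_v\psi\cdot\nabla\tilde\theta-\zeta\dv\tilde u+\kappa(\rho^{-1}-\tilde\rho^{-1})\Delta\tilde\theta .
\end{align*}
Multiply by $(a^2\phi,\psi,\zeta/\theta)$ and let $y=\int(a^2\phi^2+|\psi|^2+c_v\zeta^2/\theta)dx$. All resulting coefficients are bounded except $\nabla\tilde u$, and $\|\nabla\tilde u\|_{L^p}\le Cp$ for $p\ge2$. Since $\psi$ is bounded, $y'\le Cp\,y^{1-1/p}$, where $C$ now depends on the two solutions. Hence $y\le(Ct)^p$. Letting $p\to\infty$ gives $y=0$ for $t<1/C$, and we iterate.
\qed

\section{{\it A priori} estimates near a constant state}

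In this section we prove Proposition \ref{apr}(a) and (b). Up to Lemma \ref{top} we assume only that
\begin{equation}\label{hyp}
\|(r,\theta-1)\|+\|\omega\|_{L^4\cap L^\infty}+N\le\eta
\end{equation}
with $\eta$ small. We set
\[
Y^2=\sum_{k=0}^3\|\nabla\theta_k\|^2,\qquad L=\|(\nabla r,\nabla\theta,r_1)\|_{H^{-1}},\qquad e=\eta(N+\eta^2).
\]
The quantity $e$ will bound the errors. By the Sobolev and Calder\'on--Zygmund inequalities,
\begin{equation}\label{sob}
\begin{split}
&\|(\nabla r,\nabla\theta,U_1)\|_{C^{3/4}}+\|U_2\|_{L^2\cap L^8}\lesssim N,\\
&\|(r,\theta-1)\|_{L^\infty}+\|A\|_{\bmo\cap L^4\cap L^{16}}\lesssim\eta .
\end{split}
\end{equation}
With H\"older's inequality, (\ref{rem}) and (\ref{curlg}) give
\begin{equation}\label{err}
\begin{split}
&f_1=O_8(\eta^2),\qquad g_0,\ \nabla g_0,\ j_0,\ \nabla j_0,\ g_1,\ j_1,\ l_1=O_8(e),\\
&f_2,\ \tilde g_2,\ l_2,\ \curl g_1=O_4(e),\qquad g_2,\ j_2=O(e).
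\end{split}
\end{equation}

\begin{Lemma}\label{ell}
We have $N\lesssim H+L+\eta^2$. In particular $N\lesssim H+\|U\|+\eta^2$.
\end{Lemma}

\pf Let $m=H+\|(\nabla r,\nabla\theta,U_1,U_2)\|+e+\eta^2$. We use (\ref{jet}) as an elliptic system, together with $\curl u_k=\curl g_{k-1}$.

For $k=2$, the third equation gives $(1-\Delta)\theta_2=O(m)+\dv O_4(e)$, so $\nabla\theta_2=O_4(m)$. The other two give $\nabla r_2,\nabla u_2=O(m)$. In particular $U_2=O_8(m)$. For $k=1$, the same steps give $\nabla\theta_1$, then $\nabla r_1$ and $\nabla u_1$, as $O_8(m)$. For $k=0$, they bound $\nabla\theta$ and then $\nabla r$ in $\mathcal X$. Thus $N\lesssim m$.

Next we use (\ref{jet}) with $k=0,1$ to express $U_1$ and $U_2$ by the lower levels. This yields
\[
\|(\nabla r,\nabla\theta,U_1,U_2)\|_{H^{-4}}\lesssim L+e+\eta^2 .
\]
Interpolation between $H^{-4}$ and $H^1$ gives $m\le H+sN+C_s(L+e+\eta^2)$ for every $s>0$. We choose $s$ and then $\eta$ small. Finally $L\lesssim\|U\|$, since $r_1=-\dv u$.
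\qed

It remains to estimate $H$. We need two commutator bounds, which are versions of theorems of Coifman--Rochberg--Weiss \cite{CRW} and Cohen \cite{Co}.

\begin{Lemma}\label{com}
Let $P$ be a Fourier multiplier with symbol in the class $S^m$. Then
\begin{align*}
\|[P,B]\|_{L^2\to L^2}&\le C_P\|B\|_{\bmo}&&\text{if }m=0,\\
\|[P,g]+i\nabla g\cdot\nabla_\xi P\|_{L^2\to L^2}&\le C_P\|\nabla g\|_{\bmo}&&\text{if }m=1 .
\end{align*}
\end{Lemma}

\pf Put $T_gf=\sum_{j\ge3}S_{j-3}g\,\Delta_jf$. We use the Carleson estimate \cite[Ch.\ IV]{St}
\[
\textstyle\sum_j\|\Delta_jB\,S_{j+k}f\|^2\le C_k\|B\|_{\bmo}^2\|f\|^2\qquad(k\text{ fixed}).
\]
It shows that $B-T_B$ is bounded on $L^2$. The terms $\Delta_jB\,S_{j-3}f$ are almost orthogonal, and the terms with comparable frequencies are treated by duality.

Let $\|\nabla g\|_{\bmo}\le1$. All derivatives of $S_0g$ are bounded, so this part is covered by the usual symbolic calculus, and we remove it. For the rest, $\|\Delta_jg\|_{L^\infty}\lesssim2^{-j}$, and $2^j\Delta_jg$ obeys the Carleson estimate. The same splitting shows that $g-T_g$ maps $L^2$ to $H^1$ and $H^{-1}$ to $L^2$. So $[P,g-T_g]$ is bounded on $L^2$.

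In $[P,S_{j-3}g]\Delta_jf$ we may localize $P$ to $|\xi|\sim2^j$. Its kernel then satisfies $\int|x|^2|K_j|dx\lesssim2^{-j}$, while $\|\nabla^2S_{j-3}g\|_{L^\infty}\lesssim2^j$. By Taylor's formula and almost orthogonality, $[P,T_g]+iT_{\nabla g}\cdot\nabla_\xi P$ is bounded. We may replace $T_{\nabla g}$ by $\nabla g$, and the second estimate follows. The first is proved in the same way, with one term fewer in Taylor's formula.
\qed

In particular, for Lipschitz $g$, the commutator $[P,g]$ is bounded on $L^2$ if $m=1$, and gains one derivative if $m=0$. Also, for $m=0$ we have $[D,P]=-[P\partial_j,u^j]+Pd$, and therefore
\begin{equation}\label{DP}
\|[D,P]+(A\xi)\cdot\nabla_\xi P\|_{L^2\to L^2}\le C_P(\|A\|_{\bmo}+\|d\|_{L^\infty}).
\end{equation}
Repeated indices are summed, and in such expressions the functions of $x$ stand to the left of the Fourier multipliers. We define
\[
\Lambda=(1-\Delta)^{1/2},\qquad n=-i\nabla\Lambda^{-1},\qquad Q=A_{ij}n_in_j .
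\]
The next lemma is the main point of the paper.

\begin{Lemma}\label{key}
Let $u$ and $a$ come from a smooth solution, and suppose that
\[
\|A\|_{\bmo\cap L^8}+\|(d,\omega,Da)\|_{L^\infty}+\|a-1\|_{W^{1,\infty}}+\|Du\|_{C^{3/4}}\le\sigma
\]
with $\sigma$ small. Then there are operators $M(t)$ with $\|M\|_{L^2\to L^2}\lesssim\sigma$ such that every smooth solution of
\begin{equation}\label{W}
DW=ia\Lambda W-\tfrac72QW+F
\end{equation}
satisfies
\[
\Big|\frac d{dt}\re\langle MW,W\rangle-7\re\langle QW,W\rangle\Big|\lesssim\sigma\|W\|(\|W\|+\|F\|).
\]
\end{Lemma}

\pf {\it Step 1: the weight.} We define a scalar $\alpha$ and a vector $b$ by
\begin{equation}\label{gauge}
\alpha=1+\sum_{j\ge1}S_j(b/a)\cdot\Delta_ju,\qquad b=\sum_{j\ge1}S_j(\alpha/a)\,\Delta_ju .
\end{equation}
We have $\|\Delta_ju\|_{L^\infty}\lesssim\sigma2^{-j}$, and the $j$-th terms have frequencies at most $C2^j$. So the sums map $L^\infty$ to $C^{3/4}$ with norm at most $C\sigma$. A Neumann series solves (\ref{gauge}), with $\|(\alpha-1,b)\|_{C^{3/4}}\lesssim\sigma$. The solution is $C^1$ in $(t,x)$ with bounded derivatives, because $u$ and $a$ are smooth. We claim that
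\begin{equation}\label{gb}
\|a\nabla\alpha-Ab\|_{L^\infty}+\|a\nabla b-\alpha A\|_{L^\infty}+\|D(\alpha,b)\|_{L^\infty}\lesssim\sigma .
\end{equation}

Let $f=\alpha/a$. Then
\[
\nabla b-fA=\sum_{j\ge1}\big\{\nabla S_jf\otimes\Delta_ju+(S_jf-f)\Delta_jA\big\}-fS_0A .
\]
The $j$-th term is at most $C\sigma2^{-3j/4}$, and the last term is at most $C\sigma$. The same argument applies to $\nabla\alpha$.

For the last bound in (\ref{gb}), let $K_j$ be the kernel of $S_j$ or $\Delta_j$. The commutator of $D$ with this operator, applied to a function $g$, equals
\[
\int\big\{\nabla K_j(x-y)\cdot(u(x)-u(y))+K_j(x-y)d(y)\big\}(g(y)-g(x))\,dy .
\]
Morrey's inequality gives $|u(x)-u(y)|\lesssim\sigma(|x-y|^{3/4}+|x-y|)$. So the integral is at most $C\sigma2^{-j/2}$ when $g$ is $u$, $\alpha/a$ or $b/a$. Moreover $\|\Delta_jDu\|_{L^\infty}\lesssim\sigma2^{-3j/4}$. Applying $D$ to (\ref{gauge}) gives
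\[
\|D(\alpha,b)\|_{L^\infty}\lesssim\sigma(1+\|D(\alpha,b)\|_{L^\infty}),
\]
and (\ref{gb}) follows.

\smallskip
{\it Step 2: the symbol.} Regard $n$ as the symbol $\xi/\sqrt{1+|\xi|^2}$, and put $m=\alpha-b\cdot n$ and $q=n\cdot An$. Since $(A\xi)\cdot\nabla_\xi n=An-qn$, we have
\[
-(A\xi)\cdot\nabla_\xi m=b\cdot An-q\,b\cdot n .
\]
Write $\approx$ for equality up to a polynomial in $n$ whose coefficients are at most $C\sigma$ in $L^\infty$. By (\ref{gb}), $-a\,n\cdot\nabla_xm\approx-b\cdot A^Tn+\alpha q$. Therefore
\[
-(A\xi)\cdot\nabla_\xi m-a\,n\cdot\nabla_xm-qm\approx b\cdot(A-A^T)n\approx0 .
\]
In the last step we used that $A-A^T$ contains only the vorticity. Define
\[
M=m^7-1=\sum_{|\iota|\le7}m_\iota(t,x)\,n^\iota .
\]
Then
\begin{equation}\label{symb}
-(A\xi)\cdot\nabla_\xi M-a\,n\cdot\nabla_xM-7qM\approx7q .
\end{equation}
Multiplication by a $C^{3/4}$ function is bounded on $\bmo$. Hence (\ref{gb}) also gives
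\[
\|m_\iota\|_{C^{3/4}}+\|Dm_\iota\|_{L^\infty}+\|\nabla(am_\iota)\|_{\bmo}+\|Am_\iota\|_{\bmo}\lesssim\sigma .
\]

\smallskip
{\it Step 3: the operator.} We differentiate $\langle MW,W\rangle$ using (\ref{W}). The terms containing $F$ or $d$ obey the required bound. What remains is the quadratic form of
\[
[D,M]+i(Ma\Lambda-\Lambda aM)-\tfrac72(MQ+Q^*M).
\]
We compute each term up to an operator of norm $C\sigma$. By (\ref{DP}), the first is $-(A\xi)\cdot\nabla_\xi M$. The second equals
\[
i\sum_\iota\big(m_\iota[n^\iota,a]\Lambda-[\Lambda,am_\iota]n^\iota\big),
\]
which is $-a\,n\cdot\nabla_xM$ by the second estimate of Lemma \ref{com}. The third is $-7qM$ by the first estimate of that lemma. By (\ref{symb}) their sum is $7Q$.
\qed

\begin{Lemma}\label{top}
There is a functional $\mathcal E$ with $cH^2-Ce^2\le\mathcal E\le C(H^2+e^2)$ and
\[
\mathcal E'+c\|\nabla\theta_3\|^2\lesssim e(H+Y+e).
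\]
\end{Lemma}

\pf {\it Step 1: the equations for $U_3$.} We apply $D^3$ to (\ref{EF}) and use (\ref{Dgrad}), (\ref{heat}) and (\ref{sob}). The products $A_1^2$, $A^2A_1$, $A^4$, $A\nabla\theta_2$ and $(|A_1|+|A|^2)\nabla(r_1,\theta_1)$ are $O(e)$. So are the other products that contain one of the bounded factors $\nabla r,\nabla\theta,U_1$, or a factor $U_2$. We obtain
\begin{equation}\label{lev3}
\begin{split}
&Dr_3+\dv u_3=4\tr(AA_2)+O(e),\\
&Du_3+a^2\nabla r_3+\nabla\theta_3=3a^2A\nabla r_2+O(e),\\
&c_vD\theta_3-\theta Dr_3=\kappa\rho^{-1}\dv q_3+O(e),\qquad q_3=\nabla\theta_3+O(e).
\end{split}
\end{equation}
By (\ref{jet}) and (\ref{err}),
\begin{equation}\label{u3}
u_3=-a^2\nabla r_2+O_4(N+\eta^2).
\end{equation}
We shall repeatedly use that $A\cdot O_4(N+\eta^2)=O(e)$. For instance, $3a^2A\nabla r_2=-3Au_3+O(e)$.

To make the coefficients $4$ and $3$ equal, put
\[
z=u_3-\tfrac12(A^Tu_2-du_2)=u_3+O_4(e).
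\]
We have $\dv(A^Tu_2-du_2)=\tr(AA_2)-d\dv u_2$. Since $\omega$ and $d$ are bounded, we also have $D(A^Tu_2-du_2)=Au_3+O(e)$. Hence
\begin{equation}\label{rz}
\begin{split}
&Dr_3+\dv z=\tfrac72\tr(AA_2)+O(e),\\
&Dz+a^2\nabla r_3+\nabla\theta_3=-\tfrac72Az+O(e).
\end{split}
\end{equation}

\smallskip
{\it Step 2: the sound wave.} Put $y=ar_3$, $w=\Lambda^{-1}\dv z=in\cdot z$ and $W=y+iw$. We know that $\dv u_2=-r_3+O_4(e)$, $\curl u_2=O_4(e)$ and $u_2=O_4(N)$. By (\ref{u3}), $z=-\nabla(a^2r_2)+O_4(N+\eta^2)$. Inverting $1-\Delta$, we get
\begin{equation}\label{pol}
(A_2)_{ij}=-n_in_jr_3+O_4(N+\eta^2),\qquad z=-inw+O_4(N+\eta^2).
\end{equation}
Since $[a,n_in_j]$ maps $L^2$ into $H^1\subset L^4$, it follows that $a\tr(AA_2)=-Qy+O(e)$. Thus
\[
Dy=-a\Lambda w-\tfrac72Qy+O(e).
\]

Next, $Dw=in\cdot Dz+i[D,n]\cdot z$. By (\ref{DP}) and (\ref{pol}),
\[
i[D,n]\cdot z=-Qw+Q|n|^2w+O(e)=-Q\Lambda^{-2}w+O(e)=O(e).
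\]
Lemma \ref{com} gives $in\cdot Az=Qw+O(e)$ and $-\Lambda^{-1}\dv(a^2\nabla r_3)=a\Lambda y+O(H)$. Hence
\[
Dw=a\Lambda y-\tfrac72Qw+O(H+Y+e).
\]
So $W$ solves (\ref{W}) with $\|W\|\lesssim H+e$ and $\|F\|\lesssim H+Y+e$.

\smallskip
{\it Step 3: the energy.} Let $E_3=\int(a^2r_3^2+|z|^2+c_v\theta_3^2/\theta)dx$. We differentiate it using (\ref{rz}) and the last line of (\ref{lev3}). The first-order terms cancel, apart from $2\int r_3z\cdot\nabla a^2dx$. This term, and those containing $d$ or derivatives of the weights, are at most $Ce(H+Y+e)$. Also
\[
|\langle\theta_3,\tr(AA_2)\rangle|\le\|\theta_3\|_{L^4}\|A\|_{L^4}\|A_2\|\lesssim e(H+Y).
\]
By (\ref{pol}) and Lemma \ref{com}, the two remaining terms are
\[
7\int\big(a^2r_3\tr(AA_2)-z\cdot Az\big)dx=-7\langle Qy,y\rangle-7\langle Qw,w\rangle+O(e(H+e)).
\]
Since $Q$ is a real operator, we conclude that
\[
E_3'+c\|\nabla\theta_3\|^2\le-7\re\langle QW,W\rangle+Ce(H+Y+e).
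\]
Lemma \ref{key} applies with $\sigma=C\eta$, and $\eta H\le e$. So $\mathcal E=E_3+\re\langle MW,W\rangle$ has the stated properties.
\qed

\noindent{\bf Proof of Proposition \ref{apr}(b).}\ \
In the Euler case $Y=0$. Let $\mathcal F=\|r\|^2+\|r_1\|^2+\mathcal E+\eta^4$. By Lemmas \ref{ell} and \ref{top}, $N^2\lesssim\mathcal F$ and $\mathcal F'\lesssim\mathcal F$. Gronwall's inequality bounds $\|r\|+N$, and (\ref{vort}) bounds the vorticity.
\qed

From now on we consider (\ref{EF}) and assume $I\le\eta$. The next lemma transfers the dissipation from the temperature to the other variables.

\begin{Lemma}\label{dis}
We have $\|\nabla\theta\|_{H^2}\lesssim H+Y+e$. Moreover there are functionals $\mathcal F_1,\mathcal F_2$ with
\begin{gather*}
cH^2-C(\|U\|^2+\eta^4)\le\mathcal F_1\le C(N^2+\eta^4),\qquad|\mathcal F_2|\lesssim\|U\|N,\\
\mathcal F_1'+c(H^2+Y^2)\lesssim\|\nabla\theta\|^2+e^2,\\
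\mathcal F_2'+cN^2\lesssim H^2+Y^2+e^2+\eta^4 .
\end{gather*}
\end{Lemma}

\pf From $r_1=c_v\theta_1-\kappa\Delta\theta-j_0$ and the other relations (\ref{jet}), we get in turn
\[
\|\nabla r_1\|_{H^{-2}},\quad\|u_2\|_{H^{-2}},\quad\|r_3\|_{H^{-3}},\quad\|\theta_3\|_{H^{-3}}\ \lesssim Y+e .
\]
Now $\|f\|\lesssim\|f\|_{H^{-3}}+\|\nabla f\|$ for any $f$, and $\|\nabla u_2\|\lesssim H+e$. Using (\ref{jet}) again,
\begin{equation}\label{low}
\|\theta_3\|\lesssim Y+e,\qquad\|(u_2,\nabla r_1,\nabla r_2)\|+\|\nabla\theta\|_{H^2}\lesssim H+Y+e .
\end{equation}

Define
\[
G_1=-\langle\nabla\theta,\nabla\theta_1\rangle-\langle\nabla\theta_1,\nabla\theta_2\rangle,\qquad
G_2=\int\rho r_2h_2\,dx,\qquad G_3=-\langle u_2,z\rangle .
\]
Each is at most $C(N^2+\eta^4)$ in absolute value. Since $D\nabla\theta_k=\nabla\theta_{k+1}+O(e)$ for $k\le2$,
\[
G_1'+\tfrac12(\|\nabla\theta_1\|^2+\|\nabla\theta_2\|^2)\le\tfrac12(\|\nabla\theta\|^2+\|\nabla\theta_3\|^2)+CeY .
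\]
By (\ref{heat}), $G_2'=\langle r_3,c_v\theta_3-r_3-j_2\rangle-\kappa\langle\nabla r_2,q_3\rangle$. For $G_3$ we use (\ref{rz}), $\dv u_2=-r_3+O(e)$ and $A^Tu_2=O(e)$. With (\ref{low}) we find
\begin{align*}
G_2'+\|r_3\|^2&\lesssim(Y+e)(H+Y+e),\\
G_3'+\|u_3\|^2-\|r_3\|^2&\lesssim(Y+e)(H+Y+e).
\end{align*}
Thus $(2G_2+G_3)'+\frac12H^2\lesssim Y^2+e^2$. We take $\mathcal F_1=\mathcal E+s_1G_1+s_2(2G_2+G_3)$ with fixed $0<s_2\ll s_1\ll1$. Its properties follow from Lemmas \ref{ell} and \ref{top}.

Next let $G_4=-\langle u,\nabla\theta\rangle$ and $G_5=\langle u,\nabla r\rangle$. We have $\langle u,\nabla f\rangle=\langle r_1,f\rangle$ for any $f$, and $\||A||u|\|\lesssim\eta^2$. By (\ref{jet}) and (\ref{low}),
\[
c_v\theta_1=r_1+O(H+Y+e),\qquad u_1=-\nabla r+O(Y+e).
\]
Hence both $G_4'+c_v^{-1}\|r_1\|^2$ and $G_5'+\|\nabla r\|^2-\|r_1\|^2$ are at most $CN(H+Y+e+\eta^2)$. We take $\mathcal F_2=2c_vG_4+G_5$ and use Lemma \ref{ell}, with $L\le\|r_1\|+\|\nabla r\|+Y$.
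\qed

\noindent{\bf Proof of Proposition \ref{apr}(a).}\ \
The relative entropy
\[
E_0=\int\big(\tfrac12\rho|u|^2+\rho r-\rho+1+c_v\rho(\theta-1-\log\theta)\big)dx
\]
is comparable to $\|U\|^2$ and satisfies $E_0'=-\kappa\|\nabla\theta/\theta\|^2$. So $\|U\|\lesssim\epsilon$.

Put $\mathcal F=K_1E_0+\mathcal F_1+K_2\eta^2\mathcal F_2$. Since $e^2\le2\eta^2N^2+2\eta^6$, we can fix $K_1,K_2$ large and then take $\eta$ small, so that
\begin{gather}
\mathcal F'+c(H^2+Y^2+\eta^2N^2)\lesssim\eta^6,\label{lyap}\\
cH^2-C\eta^4\le\mathcal F\le C(H^2+\epsilon^2+\eta^4).\nonumber
\end{gather}
In particular $\mathcal F'+c\mathcal F\lesssim\epsilon^2+\eta^4$. This gives $H\lesssim\epsilon+\eta^2$, and Lemma \ref{ell} gives the same bound for $N$.

By Lemma \ref{dis},
\[
\|\nabla\theta\times\nabla r\|_{L^2\cap L^\infty}\lesssim(H+Y+e)N\lesssim\eta^{-1}(H^2+Y^2+\eta^2N^2+\eta^6).
\]
By (\ref{lyap}), the time integral of the right side is at most $C\eta^{-1}(\epsilon^2+\eta^4+\eta^6t)$. Integrating (\ref{vort}) along the flow, which preserves $\rho\,dx$, proves the bound on $\omega$.
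\qed

\section{{\it A priori} estimates near a viscous shock wave}

We prove Proposition \ref{apr}(c). The constants are independent of $\delta$, and the profile is evaluated at $x_1-\beta(t)$. Put
\[
V=(\phi,\psi,\zeta)=U-\bar U,\qquad V_k=(\phi_k,\psi_k,\zeta_k)=U_k-\bar U_k .
\]
The quantities $H,N,Y,L,I$ are now formed with $V$, and $I\le\eta\le\delta$. Let $N_0$ be the $L^2$ part of $N$, obtained by replacing $\mathcal X$ with $H^1$ and dropping the $L^4$ term. We also set
\[
\Gamma^2=\int|\bar u'||V|^2dx,\qquad \Gamma_*^2=\Gamma^2+\int|\bar u'||\nabla\psi|^2dx+\delta\dot\beta^2 .
\]

With $\Psi(s)=s-1-\log s$, the relative entropy and its weight are
\[
\Phi=\rho\big(\tfrac12|\psi|^2+\bar\theta\Psi(\bar\rho/\rho)+c_v\bar\theta\Psi(\theta/\bar\theta)\big),\qquad
\chi=1+\delta^{-1/2}(\bar u-u_-).
\]
Following \cite{KVW}, we define the shift by $\beta(0)=0$ and
\begin{equation}\label{shift}
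\dot\beta=-\frac{\gamma+1}{\delta}\mathcal Y,\qquad
\mathcal Y=-\int\big(\chi'\Phi+\chi\,\partial_{\bar U}\Phi\cdot\bar U'\big)dx .
\end{equation}
The right side is bounded and Lipschitz in $\beta$ while the solution is smooth, so $\beta$ is well defined. Under our assumption, $|\dot\beta|\lesssim\eta$.

\begin{Lemma}\label{acon}
For small $\delta$,
\[
\frac d{dt}\int\chi\Phi\,dx+c\big(\Gamma^2+\|\nabla\zeta\|^2+\delta\dot\beta^2\big)\le0 .
\]
\end{Lemma}

\pf The relative entropy identity has the form
\[
\Phi_t+\dv(\Phi u+(p-\bar p)\psi)=\kappa\frac\zeta\theta\Delta\zeta+\mathcal S-\dot\beta\,\partial_{\bar U}\Phi\cdot\bar U' .
\]
Here $\mathcal S$ is linear in $(\bar U',\bar\theta'')$, with coefficients that are smooth in $(U,\bar U)$, and it vanishes to second order at $V=0$. Its quadratic part is found by multiplying the linearized equations by $\bar\rho(\bar\theta\phi,\psi,\zeta/\bar\theta)$. By Proposition \ref{prof}, up to an error $C\delta|\bar u'||V|^2$,
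\[
\mathcal S=|\bar u'|\Big\{\frac{\gamma-1}2(\phi^2-c_v\zeta^2)+\frac{\gamma-1}{\sqrt\gamma}(\phi-c_v\zeta)\psi^1+(\psi^1)^2+\zeta^2\Big\}.
\]
Up to an error $C\delta|V|^2$, the first component of the flux is
\[
\frac{\sqrt\gamma}2(\phi^2+|\psi|^2+c_v\zeta^2)+(\phi+\zeta)\psi^1 .
\]
This form is nonnegative and vanishes exactly on the line spanned by ${\bf e}$. At $V={\bf e}$, the bracket in $\mathcal S$ equals $(\gamma+1)/2$.

Write $V=g{\bf e}+V_\perp$ with $g=-\sqrt\gamma\,\zeta/(\gamma-1)$, so that $\kappa|\nabla\zeta|^2=\nu|\nabla g|^2$. Let $G^2=\int|\bar u'|g^2dx$ and $\Gamma_\perp^2=\int|\bar u'||V_\perp|^2dx$. Since $\chi'=-\delta^{-1/2}|\bar u'|$, we obtain
\begin{equation}\label{a1}
\begin{split}
\frac d{dt}\int\chi\Phi\,dx\le{}&\dot\beta\mathcal Y-c\delta^{-1/2}\Gamma_\perp^2-\nu\|\nabla g\|^2+\frac{\gamma+1}2G^2\\
&+C\Gamma\Gamma_\perp+C\delta^{1/2}(\Gamma^2+\|\nabla g\|^2).
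\end{split}
\end{equation}

Let $\bar g=\delta^{-1}\int|\bar u'|g\,dx$. To the average of $g$ over $\T$, regarded as a function of $\bar u$, we apply the Legendre--Poincar\'e inequality (see \cite{KV})
\[
\int_{u_+}^{u_-}|f-\bar f|^2ds\le\frac12\int_{u_+}^{u_-}(u_--s)(s-u_+)|f'|^2ds,
\]
where $\bar f$ is the mean of $f$. To the rest of $g$ we apply Poincar\'e's inequality on $\T$, together with $|\bar u'|\lesssim\delta^2$. By Proposition \ref{prof},
\begin{equation}\label{a2}
(\gamma+1)G^2\le(\gamma+1)\delta\bar g^2+(\nu+C\delta)\|\nabla g\|^2 .
\end{equation}
Also $|\mathcal Y+2\delta\bar g|\lesssim\delta^{1/2}\Gamma_\perp+\delta\Gamma$, so
\[
\delta\bar g^2\le\mathcal Y^2/(2\delta)+C\Gamma_\perp^2+C\delta\Gamma^2 .
\]
Add $3/4$ of (\ref{a2}) to (\ref{a1}). The lemma follows from (\ref{shift}) and $\Gamma\lesssim G+\Gamma_\perp$.
\qed

\begin{Lemma}\label{diff}
For small $\delta$,
\begin{gather}
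N\lesssim H+\|V\|+\delta\eta,\qquad N_0\lesssim H+\|V\|+\Gamma_*+\eta^2,\label{d1}\\
\|\nabla\zeta\|_{L^\infty}\lesssim N_0+Y+\Gamma_*+\eta^2 .\label{d2}
\end{gather}
Moreover there is a functional $\mathcal F_3$ with
\begin{gather*}
cH^2-C(\|V\|^2+\Gamma_*^2+\eta^4)\le\mathcal F_3\le C(I^2+\eta^4),\\
\mathcal F_3'+c(N_0^2+Y^2)\lesssim\|\nabla\zeta\|^2+\Gamma_*^2+\eta^4 .
\end{gather*}
\end{Lemma}

\pf We show that the argument of Section 4 applies to $V$, with the new error bound
\[
e=\delta N_0+\Gamma_*+\eta^2 .
\]
First,
\[
DV_k=V_{k+1}-(\psi^1-\dot\beta)\bar U_k',
\]
and the last term and its gradient are $O(e)$.

The relations (\ref{heat}), (\ref{jet}), (\ref{lev3}) and (\ref{rz}) are local identities between $U_0,\dots,U_4$ and their space derivatives. They also hold for the $\bar U_k$, since each translate of the profile is a solution. We subtract the two sets of identities and keep the coefficients $a,\theta,\rho,A$ of the full solution in the principal terms. For example,
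\[
\tr(AA_2)-\tr(\bar A\bar A_2)=\tr(A\nabla\psi_2)+\tr(\nabla\psi\,\bar A_2).
\]
Each remainder is then a sum of products of profile factors and difference factors. The differences $\phi,\zeta$ are $O_\infty(\eta)$. Since $\dv\psi=-\phi_1$ and $\curl\psi=\omega$, we have $\nabla\psi=O_{16}(\eta)$. All other differences are among those measured by $N$. Three kinds of product occur.

\begin{itemize}
\item[(1)] The product has at least two difference factors. H\"older's inequality bounds it by $C\eta^2$ in the norms used in Section 4.
\item[(2)] It has one difference factor and contains a derivative of the profile. Then it is at most $C|\bar u'|$ times that difference, so its $L^2$ norm is at most $C(\delta N_0+\Gamma_*)$.
\item[(3)] It has one difference factor and no derivative of the profile, like $(1-\bar a^2)\nabla\phi_k$. Such products occur only in $g_k$, $j_k$ and their derivatives. The coefficient is at most $C\delta$, and the $L^2$ norm is at most $C\delta N_0$.
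\end{itemize}

Thus all remainders, including $f_1$, are $O(e)$, and their $L^4$ or $L^8$ norms listed in (\ref{err}) are at most $C\delta\eta$. The proof of Lemma \ref{ell} now gives $N\lesssim H+L+\delta\eta$. Its $L^2$ part gives $N_0\lesssim H+L+e$. This proves (\ref{d1}).

In Lemmas \ref{top} and \ref{dis} we replace $U_k,z,h_k,q_k$ by their differences from the profile values. We check the remaining places where smallness was used.

The terms $O_4(N+\eta^2)$ in (\ref{u3}) and (\ref{pol}) now have $L^2$ norm at most $C(N_0+e)$ and $L^4$ norm at most $C\eta$. The same is true of $\psi_2$, $\nabla\zeta_k$ for $k\le2$, and $\Lambda^{-2}w$. Since $A=\bar A+\nabla\psi$ and $|\bar A|\lesssim\delta^2$, their products with $A$ are $O(e)$. The same splitting gives
\[
|A||\psi|=O(e),\qquad|\langle\zeta_3,\tr(A\nabla\psi_2)\rangle|\lesssim e(H+Y).
\]
The coefficients $d,\nabla a,Da,\nabla r$ are at most $C\delta$. Lemma \ref{key} applies with $\sigma=C\delta$, and $\delta H\le e$.

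So the conclusions of Lemmas \ref{top} and \ref{dis} hold with $N_0$ in place of $N$. The only change is that $\Gamma_*^2$ enters the two-sided bound for $\mathcal F_1$, through $e$ and (\ref{d1}). This gives (\ref{d2}). Finally we take $\mathcal F_3=\mathcal F_1+s_3\mathcal F_2$ with a small fixed $s_3$, and absorb $\delta^2N_0^2$.
\qed

The quantity $\Gamma_*$ still contains the vorticity inside the shock layer. We control it by the fact that each particle crosses the layer only once.

\begin{Lemma}\label{vor}
Let $\tilde\chi=1+(\bar u-u_+)/\delta$. For small $\delta$,
\begin{gather*}
\frac d{dt}\int\tilde\chi\frac{\omega^2}\rho\,dx+\frac c\delta\int|\bar u'|\omega^2dx\lesssim\delta N_0^2+\frac{\eta^4}\delta,\\
\Gamma_*^2\lesssim\Gamma^2+\delta\dot\beta^2+\int|\bar u'|\omega^2dx+\delta^2N_0^2 .
\end{gather*}
\end{Lemma}

\pf Since $u^1-\dot\beta\ge1/2$, we have $D\tilde\chi\le-|\bar u'|/(2\delta)$. Since $\nabla\bar\theta\times\nabla\bar r=0$,
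\begin{equation}\label{torq}
|\nabla\theta\times\nabla r|\lesssim|\bar u'||\nabla(\phi,\zeta)|+|\nabla\zeta||\nabla\phi| .
\end{equation}
Multiply (\ref{vort}) by $2\tilde\chi\omega$. The first term of (\ref{torq}) is handled by Young's inequality. The second contributes at most $C\eta^2N_0\lesssim\delta N_0^2+\eta^4/\delta$. This proves the first estimate. For the second, apply the identity $\|\nabla f\|^2=\|\dv f\|^2+\|\curl f\|^2$ to $f=|\bar u'|^{1/2}\psi$, and use $|\bar u''|\lesssim\delta|\bar u'|$.
\qed

\noindent{\bf Proof of Proposition \ref{apr}(c).}\ \
Put
\[
\mathcal F=\mathcal F_3+K\int\Big(\chi\Phi+\tilde\chi\frac{\omega^2}{\rho}\Big)dx .
\]
We fix $K$ large and then take $\delta$ small. Lemmas \ref{acon}--\ref{vor} give
\[
\mathcal F'+c(N_0^2+Y^2+\Gamma_*^2)\lesssim\eta^4/\delta .
\]
By (\ref{shift}), $\delta\dot\beta^2\lesssim\Gamma^2$, so $\Gamma_*\lesssim\delta(\|V\|+\|\omega\|+N_0)$. With (\ref{d1}), this shows that
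\[
\mathcal F\ge c(H^2+\|V\|^2+\|\omega\|^2)-C\eta^4 .
\]
Let $B=\epsilon+\eta^2\sqrt{1+t/\delta}$. Integration in time yields
\[
H^2+\|V\|^2+\|\omega\|^2+\int_0^t(N_0^2+Y^2+\Gamma_*^2)\,d\tau\lesssim B^2 .
\]
By (\ref{d1}), $N\lesssim B+\delta\eta$.

It remains to bound $\omega$ in $L^\infty$. Along every particle path, $\int|\bar u'|\,d\tau\le2\delta$. So (\ref{vort}), (\ref{torq}) and (\ref{d2}) give
\[
\|\omega(t)\|_{L^\infty}\lesssim\epsilon+\delta\eta+\eta\int_0^t\|\nabla\zeta\|_{L^\infty}d\tau\lesssim\epsilon+\delta\eta+\eta\sqrt t\,B .
\]
This completes the proof of Proposition \ref{apr}, and hence of Theorems \ref{T1}--\ref{T3}.
\qed

\end{document}
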